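\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\Gt}{\Gamma_{\mathrm{top}}}
\newcommand{\ct}{\chi_{\mathrm{top}}}
\newcommand{\M}{{\mathfrak M}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title{A Short Proof That Free Capacity\\ Bounds Topological Free Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Voiculescu's inequality between topological free entropy and free capacity
is derived directly from the definitions. The required trace-state is a
single limit, taken along norm-microstates which avoid every set of small
volume growth. The two equality cases treated by Voiculescu are also
recovered.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}
\label{sec0}

Matrices can approximate the generators of a $C^*$-algebra $A$ in two ways:
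through the moments with respect to a trace-state, or through the norms of
polynomials. Measuring the volume of the approximants gives the {\em free
entropy} $\chi$ in the first case \cite{V2,V3} and the {\em topological free
entropy} $\ct$ in the second \cite{V}. The main theorem of Voiculescu's
paper \cite{V} is the inequality $\ct\le\kappa$, where the {\em free
capacity} $\kappa$ is the supremum of $\chi$ over the trace-states of $A$.

The proof in \cite{V} maps the norm-microstates into the metrized trace
space of a universal free product and locates their accumulation points. It
then cuts the images into pieces of small diameter, retains pieces of large
volume, and follows these volumes through a diagonal argument.

Later work on related invariants suggests a tidier route, in two stages.
One shows that the laws of good norm-microstates lie in any given
neighbourhood of the set of laws coming from $A$. One then proves, by a
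finite open cover, that the entropy of this compact set is the supremum of
the entropies of its points. Jekel \cite[Proposition 4.6]{J} proves such a
variational principle for covering entropy, and MacMahon
\cite[Theorems 6.1 and 8.1]{M} obtains the analogue of $\ct\le\kappa$ for
$1$-bounded entropy from a comparison theorem and a variational principle.
On this route one needs a space of laws, and each stage has its own
compactness argument.

The proof given here needs neither stage. We discard all sets of matrix
tuples whose volume growth is less than $\ct$, and only then take a limit of
norm-microstates. {\em Every} such limit is a trace-state of free entropy at
least $\ct$, because its microstate sets cannot be among those discarded.
There is no auxiliary algebra or space of laws, no partition or cover, and
no choice of matrix sizes.

The ingredients are familiar. That a finite union grows at the rate of its
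largest member is basic in large deviations \cite[Lemma 1.2.15]{DZ} and
underlies the earlier proofs as well. Choosing an ultrafilter which avoids
an ideal of sets is a standard device of Ramsey theory
\cite[Theorem 3.11]{HS}. The use of $|\tr x|\le\|x\|$ to get a trace-state
on $A$ is taken from \cite{V}, and the resulting traces are studied in
\cite{LHLS}. The contribution of this note is to put the ultrafilter on the
matrix tuples themselves, after which nothing else is needed.

Section~\ref{sec1} contains only definitions, and Section~\ref{sec2} is the
whole proof. Sections~\ref{sec3} and \ref{sec4} apply the inequality to the
two examples of \cite{V}.

\section{The Two Kinds of Microstates}
\label{sec1}

Let $a=(a_1,\dots,a_n)$ and $b=(b_1,\dots,b_m)$, with $m\ge0$, be tuples of
self-adjoint elements such that $z=(a,b)$ generates the unital $C^*$-algebra
$A$. Write $TS(A)$ for the set of trace-states of $A$. Polynomials have
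complex coefficients and $n+m$ noncommuting indeterminates. The norm of a
tuple is the largest norm of a component, and $\tr=k^{-1}\Tr$ on $k\times k$
matrices.

We put the self-adjoint matrix tuples of all sizes into one set,
\[
{\mathcal X}=\bigsqcup_{k\ge1}(\M_k^{sa})^{n+m}.
\]
For $E\subset{\mathcal X}$, let $E(k)\subset(\M_k^{sa})^n$ be the projection
of $E\cap(\M_k^{sa})^{n+m}$ to the first $n$ components. The {\em volume
growth} of $E$ is
\[
h(E)=\limsup_{k\to\infty}\Big(k^{-2}\log\vol E(k)+\frac n2\log k\Big)
\in[-\infty,\infty].
\]
Here $\vol$ is Lebesgue outer measure for the scalar product
$\sum_j\Tr(C_jC_j')$, so $E$ need not be measurable.

For a finite set $F$ of polynomials and $\e>0$, the set of {\em
norm-microstates} is
\[
\Gt(F,\e)=\big\{\eta\in{\mathcal X}:\
\big|\,\|P(\eta)\|-\|P(z)\|\,\big|\le\e\ \text{ for all }P\in F\big\}.
\]
For $\tau\in TS(A)$, $R>0$, $d\in{\mathbb N}$ and $\e>0$, the set
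$\G_R(\tau;d,\e)$ of {\em tracial microstates} consists of the
$\eta\in{\mathcal X}$ with $\|\eta\|\le R$ and
\[
|\tr w(\eta)-\tau(w(z))|<\e\quad
\text{for all words $w$ of length at most $d$}.
\]
In this notation the definitions of \cite{V3,V}, for $a$ in the presence of
$b$, read
\begin{align*}
\ct(a:b)&=\inf_{F,\e}h(\Gt(F,\e)),\\
\chi(a:b;\tau)&=\sup_R\,\inf_{d,\e}h(\G_R(\tau;d,\e)),\\
\kappa(a:b)&=\sup_{\tau\in TS(A)}\chi(a:b;\tau),
\end{align*}
with $\sup\emptyset=-\infty$. When $m=0$, the symbol $b$ is omitted.

\section{Proof of $\ct\le\kappa$}
\label{sec2}

\noindent{\bf Theorem} (Voiculescu \cite{V}). {\em We have
\[
\ct(a:b)\le\kappa(a:b).
\]
More precisely, if $\ct(a:b)>-\infty$, then $\chi(a:b;\tau)\ge\ct(a:b)$ for
some $\tau\in TS(A)$.}

\medskip
\noindent{\em Proof.} We may assume $\alpha=\ct(a:b)>-\infty$. Call
$E\subset{\mathcal X}$ {\em small} if $h(E)<\alpha$. The empty set is small.
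So is the union of two small sets, since the volume of a union is at most
twice the larger volume and $k^{-2}\log2\to0$. By the definition of
$\alpha$, no $\Gt(F,\e)$ is contained in a small set. Thus the sets
\[
\Gt(F,\e)\setminus E,\qquad E\text{ small},
\]
are nonempty. The intersection of two of them contains a third, given by
$F\cup F'$, $\min(\e,\e')$ and $E\cup E'$. Hence they all belong to some
ultrafilter $\omega$ on ${\mathcal X}$. {\em This ultrafilter contains every
$\Gt(F,\e)$ and no small set.}

For a polynomial $P$ and $\e>0$, we have $|\tr P(\eta)|\le\|P(z)\|+\e$ on the
set $\Gt(\{P\},\e)\in\omega$. Therefore the limit
\[
L(P)=\lim_{\eta\to\omega}\tr P(\eta)
\]
exists and satisfies $|L(P)|\le\|P(z)\|$. Also $L$ is linear, $L(1)=1$ and
$L(PQ)=L(QP)$. So $\tau(P(z))=L(P)$ is well defined and extends to a tracial
functional on $A$ with $\|\tau\|=\tau(1)=1$, that is, to a trace-state.

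Let $R=\|z\|+1$. The set $\G_R(\tau;d,\e)$ is defined by finitely many
conditions, each of which holds on a member of $\omega$. For the moment
conditions this is the definition of $\tau$, and $\|\eta\|\le R$ holds on
$\Gt(F,1)$ when $F$ is the set of indeterminates. Hence $\G_R(\tau;d,\e)$
belongs to $\omega$ and is not small. As $d$ and $\e$ are arbitrary,
$\chi(a:b;\tau)\ge\alpha$. \hfill$\square$

\section{Equality for Semicircular Systems}
\label{sec3}

Let $A$ be generated by a tuple $S=(S_1,\dots,S_n)$, $n\ge2$, of
semicircular elements of mean $0$ and variance $1$, free with respect to a
faithful trace-state $\tau$. On $(\M_k^{sa})^n$ put $q(C)=k\sum_j\Tr C_j^2$,
and let $\gamma_k$ be the Gaussian probability measure with density
\[
(k/2\pi)^{nk^2/2}e^{-q/2}.
\]

As in \cite{V}, this example rests on two outside results. The first is the
theorem of Haagerup and Thorbj{\o}rnsen \cite{HT}: if $C$ has law
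$\gamma_k$, then $\|P(C)\|\to\|P(S)\|$ in probability for each polynomial
$P$. The second is a case of Avitzour's theorem \cite[Section 3]{A}: the
reduced free product of two unital $C^*$-algebras with faithful
trace-states, each containing a Haar unitary, has only one trace-state. It
applies to $C^*(S_1)$ and $C^*(S_2,\dots,S_n)$, since $\exp(2\pi if(S_j))$ is
a Haar unitary when $f$ is the semicircular distribution function. Thus
$\kappa(S)=\chi(S;\tau)$.

Let $\G=\Gt(F,\e)$, so that $\gamma_k(\G(k))\to1$. Under $\gamma_k$, the
variable $q$ is a sum of $nk^2$ squares of independent standard Gaussians,
and the central limit theorem gives $\gamma_k\{q\ge nk^2\}\to1/2$. For large
$k$, the set $\G(k)\cap\{q\ge nk^2\}$ therefore has probability at least
$1/3$. Bounding the density on this set gives
\[
\vol\G(k)\ge\tfrac13(2\pi e/k)^{nk^2/2}.
\]
Hence $\ct(S)\ge\frac n2\log2\pi e$.

On the size $k$ part of $\G_R(\tau;2,\e)$ we have $q\le(1+\e)nk^2$. Since
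this part has probability at most $1$, its volume is at most
$(2\pi e^{1+\e}/k)^{nk^2/2}$. Hence $\chi(S;\tau)\le\frac n2\log2\pi e$.
Together with the Theorem, these bounds prove the following.

\medskip
\noindent{\bf Fact.} {\em For $n\ge2$,}
\[
\ct(S)=\kappa(S)=\chi(S;\tau)=\frac n2\log2\pi e.
\]

\section{Equality for Universal Contractions}
\label{sec4}

Let $A$ be the universal unital $C^*$-algebra generated by self-adjoint
contractions $T=(T_1,\dots,T_n)$, and let
$B=\{\eta\in{\mathcal X}:\|\eta\|\le1\}$. {\em We show that
$\kappa(T)\le h(B)\le\ct(T)$.}

The supremum defining $\chi$ is attained at every $R$ larger than the norm
of the tuple \cite[Proposition 2.4]{V2}. So for all $\tau\in TS(A)$ and
$R>1$,
\[
\chi(T;\tau)\le h(RB)=h(B)+n\log R,
\]
which gives the first inequality.

For the second we use direct sums, as in \cite{V}. Since direct sums form a
set of volume zero, we also thicken them. Fix $\G=\Gt(F,\e)$. Represent $A$
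faithfully on a separable Hilbert space and take finite rank projections $p$
increasing to $1$. Then $pP(pTp)p\to P(T)$ strongly. So some compression
$C^0\in B(l)$ of $T$ satisfies $\|P(C^0)\|\ge\|P(T)\|-\e/2$ for all $P\in F$.
By this and universality,
\[
\|P(T)\|-\e/2\le\|P(C^0\oplus C)\|\le\|P(T)\|
\qquad(P\in F,\ C\in B(k)).
\]
On tuples of norm at most $2$, a polynomial is Lipschitz with a constant
independent of the matrix size. Hence there is $\delta\in(0,1)$, independent
of $k$, such that $(C^0\oplus C)+Z\in\G$ whenever $C\in B(k)$ and $Z$ is a
self-adjoint tuple with $\|Z\|\le\delta$.

The orthogonal complement of $0\oplus(\M_k^{sa})^n$ in $(\M_{l+k}^{sa})^n$
has dimension $N=n(2kl+l^2)$. Let $Z$ range over a cube of side
$\delta/\sqrt N$ centred at $0$ in this complement. Fubini's theorem gives
\[
\vol\G(l+k)\ge(\delta/\sqrt N)^N\vol B(k).
\]
Here $l$ is fixed and the logarithm of the first factor on the right is
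$O(k\log k)$. So $h(\G)\ge h(B)$, which is the second inequality.

It remains to identify a maximizing trace-state. By \cite{V2}, $\chi$ is
subadditive and is additive on free variables, and for one variable with law
$\mu$ it equals $\iint\log|s-t|\,d\mu(s)\,d\mu(t)$ plus a universal
constant. Among probability measures on $[-1,1]$ this integral is largest
for the arcsine law \cite{ST}. Thus the free product $\tau_n$ of $n$ arcsine
laws maximizes $\chi(T;\tau)$, and the Theorem yields the following.

\medskip
\noindent{\bf Fact.} {\em For $n\ge1$,}
\[
\ct(T)=\kappa(T)=\chi(T;\tau_n).
\]

\section{Concluding Remarks}
\label{sec5}

\subsection{A Sequence in Place of the Ultrafilter}

The proof in Section~\ref{sec2} can also be run with a subsequence, because
only countably many small sets need to be avoided. Keep $R=\|z\|+1$. Call a
{\em box} a set defined like $\G_R(\tau;d,\e)$, but with $\e$ rational and
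with arbitrary numbers from ${\mathbb Q}[i]$ in place of the moments
$\tau(w(z))$. List the small boxes as $E_1,E_2,\dots$ and the polynomials
over ${\mathbb Q}[i]$ as $P_1,P_2,\dots$. Choose any
\[
\eta_r\in\Gt(\{P_1,\dots,P_r\},1/r)\setminus(E_1\cup\dots\cup E_r).
\]
Eventually $\|\eta_r\|\le R$, so all moments converge along some
subsequence. The limit functional satisfies $|L(P)|\le\|P(z)\|$ for each
$P=P_j$, and hence for all $P$ by continuity in the coefficients. As before
it defines $\tau\in TS(A)$. Each $\G_R(\tau;d,\e)$ contains a box which
contains a tail of the subsequence. That box is none of the $E_j$, so it is
not small, and again $\chi(a:b;\tau)\ge\ct(a:b)$.

\subsection{One-sided Norm Conditions}

The lower bounds on $\|P(\eta)\|$ played no role in Section~\ref{sec2}. The
proof therefore applies unchanged to the norm-semi-microstates of \cite{V},
defined by $\|P(\eta)\|\le\|P(z)\|+\e$ for $P\in F$. It shows that the
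corresponding entropy $\chi_{\mathrm{top}\,1/2}(a:b)$ is also at most
$\kappa(a:b)$.

\subsection{An Exact Formula}

The intersections $\Gt(F,\e)\cap\G_R(\tau;d,\e)$ belong to $\omega$ too, so
they are not small. Since $h$ is monotone, it follows that {\em if
$\ct(a:b)>-\infty$ and $R=\|z\|+1$, then}
\[
\ct(a:b)=\max_{\tau\in TS(A)}\ \inf_{F,d,\e}
h\big(\Gt(F,\e)\cap\G_R(\tau;d,\e)\big).
\]
In particular these intersections are nonempty for the trace-state
constructed in Section~\ref{sec2}, which is thus an MF-trace in the sense of
\cite{LHLS}.

\end{document}
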